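\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral moments via Lagrange interpolation]{Spectral moments of complex and symplectic planar ensembles\\ via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary and self-contained proof of the theorem of Akemann, Byun and Oh that evaluates the mixed spectral moments of random normal matrix ensembles and planar symplectic ensembles. A linear statistic is the trace of multiplication followed by Lagrange interpolation at the eigenvalues, and integrating out a single eigenvalue shows that the mean interpolation operator is the orthogonal, respectively skew-orthogonal, projection. One argument covers both symmetry classes, and it involves no determinants, Pfaffians or correlation kernels. The relation between the holomorphic moments of the two classes follows because the two projections differ, on polynomials, by an operator of rank one.
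\end{abstract}

\maketitle

\section{Introduction}

Moments of the eigenvalue distribution have been a basic tool of random matrix theory since Wigner's work on the semicircle law \cite{Wi58}. For the classical Hermitian ensembles they are known exactly at every matrix size, see e.g. \cite{HZ86,MS11}. Exact formulas for non-Hermitian ensembles are more recent. The real Ginibre ensemble is treated in \cite{BF24}, and Akemann, Byun and Oh \cite{ABO25} evaluated all mixed moments in the complex and symplectic classes, for every weight whose planar orthogonal polynomials obey a three-term recurrence.

Their proof rests on the determinantal and Pfaffian structure of the two ensembles \cite{BF25,Ka02} and on the construction of skew-orthogonal polynomials in \cite{AEP22}. In this note we prove the same theorem directly from the joint densities, using only polynomial interpolation and linear algebra.

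\medskip

Let us first fix the setting. Put $dA(z)=d^2z/\pi$, and let $\omega\ge0$ be a weight on $\CC$ of positive total mass whose moments $\int z^u\bar z^v\omega\,dA$ are all finite and real. The \emph{random normal matrix ensemble} and the \emph{planar symplectic ensemble} are the probability measures
\begin{align}
d\mathbf P_N^{\CC}&=\frac1{Z_N^{\CC}}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^N\omega(z_j)\,dA(z_j), \label{complex}\\
d\mathbf P_N^{\HH}&=\frac1{Z_N^{\HH}}\prod_{j<k}|z_j-z_k|^2|z_j-\bar z_k|^2\prod_{j=1}^N|z_j-\bar z_j|^2\,\omega(z_j)\,dA(z_j) \label{symplectic}
\end{align}
on $\CC^N$. We call them the complex and the symplectic case.

\begin{defn}
For integers $u,v\ge0$, the \emph{spectral moments} $M^{\CC}_{u,v,N}$ and $M^{\HH}_{u,v,N}$ are the expectations of $\sum_{j=1}^N z_j^u\bar z_j^v$ under \eqref{complex} and \eqref{symplectic}, respectively. Those with $v=0$ are called \emph{holomorphic}.
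\end{defn}

Each ensemble comes with a bilinear form. For $F\in\CC[z,\bar z]$ and $g\in\CC[z]$, set
\begin{equation}\label{forms}
\begin{split}
\langle F,g\rangle&:=\int_\CC F(z)\,g(\bar z)\,\omega(z)\,dA(z),\\
\langle F,g\rangle_s&:=2\int_\CC F(z)\,g(\bar z)\,(\bar z-z)\,\omega(z)\,dA(z)=2\langle F,zg\rangle-2\langle zF,g\rangle .
\end{split}
\end{equation}
Since the moments are real, the first form is symmetric on $\CC[z]$, and hence the second is antisymmetric there. On $\mathbb R[z]$ they are the inner product and the skew product used in \cite{ABO25}. The Gram--Schmidt procedure gives monic polynomials $p_k\in\mathbb R[z]$ of degree $k$ with $\langle p_j,p_k\rangle=h_k\delta_{j,k}$ and $h_k>0$. The hypothesis of the theorem is that
\begin{equation}\label{recurrence}
z\,p_k=p_{k+1}+b_k\,p_k+c_k\,p_{k-1},\qquad k\ge0,\quad p_{-1}:=0 .
\end{equation}
It holds for the planar Hermite, Laguerre and Gegenbauer weights, and so in particular for the elliptic Ginibre and non-Hermitian Wishart ensembles; see \cite{ABO25}.

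\section{Main results}

There are two statements.
\begin{itemize}
\item Theorem~\ref{Thm_main} is the evaluation of the spectral moments from \cite[Theorem 2.2]{ABO25}. Our contribution is its proof.
\item Proposition~\ref{Prop_mean} identifies the mean of the interpolation operator at the eigenvalues. It is the only probabilistic step in that proof.
\end{itemize}

\subsection{Spectral moments}

Define the coefficients $(A^u)^j_k$ by
\begin{equation}\label{def A}
z^u p_k=\sum_{j\ge0}(A^u)^j_k\,p_j .
\end{equation}
By \eqref{recurrence}, they vanish for $|j-k|>u$. For the symplectic case, put
\begin{equation}\label{def r}
\rho_k:=2(h_{k+1}-c_{k+1}h_k),\qquad r_k:=\rho_{2k},\qquad \lambda_k:=\frac{\rho_{2k+1}}{\rho_{2k}},\qquad \mu_{k,j}:=\prod_{l=j}^{k-1}\lambda_l\quad(j\le k).
\end{equation}
Lemma~\ref{Lem_skew} shows that $r_k\ne0$. Next, let
\begin{equation}\label{def B}
\begin{aligned}
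(B^u)^{2n+1}_{2k+1}&:=(A^u)^{2n+1}_{2k+1}, &
(B^u)^{2n}_{2k+1}&:=(A^u)^{2n}_{2k+1}-\lambda_n(A^u)^{2n+2}_{2k+1},\\
(B^u)^{2n+1}_{2k}&:=\sum_{j=0}^k\mu_{k,j}(A^u)^{2n+1}_{2j},\qquad &
(B^u)^{2n}_{2k}&:=\sum_{j=0}^k\mu_{k,j}\Big((A^u)^{2n}_{2j}-\lambda_n(A^u)^{2n+2}_{2j}\Big),
\end{aligned}
\end{equation}
and
\begin{equation}\label{def m}
\begin{split}
\mathfrak m_{u,v,k}:={}&\sum_{|n-k|\le\frac u2}\frac{r_n}{r_k}(B^u)^{2n+1}_{2k+1}(B^v)^{2n}_{2k}
+\sum_{|n-k|\le\frac v2}\frac{r_n}{r_k}(B^u)^{2n}_{2k}(B^v)^{2n+1}_{2k+1}\\
&-\sum_{|n-k|\le\frac{u+1}2}\frac{r_n}{r_k}(B^u)^{2n}_{2k+1}(B^v)^{2n+1}_{2k}
-\sum_{|n-k|\le\frac{v+1}2}\frac{r_n}{r_k}(B^u)^{2n+1}_{2k}(B^v)^{2n}_{2k+1}.
\end{split}
\end{equation}
These four sums are over $n$. All summation indices in this note are non-negative integers.

\begin{thm}[\textbf{Spectral moment formulas of Akemann, Byun and Oh}]\label{Thm_main}
Assume \eqref{recurrence}, and let $N\ge1$ and $u,v\ge0$.
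\begin{itemize}
\item[\textup{(i)}] In the complex case,
\begin{equation}\label{main complex}
M^{\CC}_{u,v,N}=\sum_{k=0}^{N-1}\ \sum_{j:\,|j-k|\le\min(u,v)}\frac{h_j}{h_k}(A^u)^j_k(A^v)^j_k,
\qquad M^{\CC}_{u,0,N}=\sum_{k=0}^{N-1}(A^u)^k_k .
\end{equation}
\item[\textup{(ii)}] In the symplectic case,
\begin{align}
M^{\HH}_{u,v,N}&=\frac12\sum_{k=0}^{N-1}\mathfrak m_{u,v,k}, \label{main symplectic}\\
M^{\HH}_{u,0,N}&=\frac12M^{\CC}_{u,0,2N}-\frac12\sum_{j=0}^{N-1}\mu_{N,j}(A^u)^{2N}_{2j}. \label{main holomorphic}
\end{align}
\end{itemize}
\end{thm}

\subsection{Interpolation at the eigenvalues}

To handle the two cases together, we define a random set of nodes $X$, its cardinality $d$, and a form $(\cdot,\cdot)$ as follows.
\begin{itemize}
\item \textbf{Complex case.} $X=\{z_1,\dots,z_N\}$, $d=N$, and $(\cdot,\cdot)=\langle\cdot,\cdot\rangle$.
\item \textbf{Symplectic case.} $X=\{z_1,\bar z_1,\dots,z_N,\bar z_N\}$, $d=2N$, and $(\cdot,\cdot)=\langle\cdot,\cdot\rangle_s$.
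\end{itemize}
The listed nodes are almost surely distinct. Let $\cP_d\subset\CC[z]$ be the space of polynomials of degree less than $d$. For $F\in\CC[z,\bar z]$, let $LF$ be the element of $\cP_d$ that agrees with $F$ on $X$. We write $F\perp\cP_d$ if $(F,g)=0$ for all $g\in\cP_d$. The next result does not require \eqref{recurrence}.

\begin{prop}[\textbf{Mean interpolation}]\label{Prop_mean}
Suppose that $\omega(\bar z)=\omega(z)$. In both cases, $\Pi F:=\EE[LF]$ defines a linear map $\Pi:\CC[z,\bar z]\to\cP_d$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] $\Pi f=f$ if $f\in\cP_d$, and $\Pi F=0$ if $F\perp\cP_d$.
\item[\textup{(ii)}] For every $\phi\in\CC[z,\bar z]$,
\begin{equation}\label{trace}
\EE\Big[\sum_{j=1}^N\phi(z_j)\Big]=\frac Nd\,\Tr_{\cP_d}\big(f\mapsto\Pi(\phi f)\big).
\end{equation}
\end{itemize}
\end{prop}

\begin{rem}[Earlier work]
In the complex case, Proposition~\ref{Prop_mean}\,(i) is an instance of the mean projection theorem for determinantal processes. This goes back to Ermakov and Zolotukhin \cite{EZ60}; see also \cite[Proposition 6.8]{Ly03} and \cite{GBV19}. Kassel and L\'evy \cite{KL22} point out its meaning for polynomial interpolation, and prove a generalisation with Cramer's rule and Andr\'eief's identity. We are not aware of an earlier statement of the symplectic case.

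The polynomials $q_k$ of Section~\ref{Sec_prelim} and their skew-orthogonality are due to Akemann, Ebke and Parra \cite[Theorem 3.1]{AEP22}, whose proof also contains the values \eqref{tridiagonal}. For the classical Hermitian ensembles, tridiagonal skew products and rank-one relations between the symplectic and unitary kernels are familiar from \cite{AFNV00,Wi99}. None of these results is assumed below.
\end{rem}

\begin{rem}[Comparison with the original proof]
The argument in \cite[Section 4.1]{ABO25} has the following ingredients.
\begin{itemize}
\item It imports the one-point functions from two separate theories, determinantal and Pfaffian. The second \cite{Ka02} uses a $2N\times2N$ Vandermonde determinant, de Bruijn's integration formula \cite{dB55} and the generating functional of \cite{TW98}. (For the one-point function alone, differentiating a Pfaffian can replace the last of these.) Here both theories are replaced by the cancellation \eqref{cancel}.
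\item It imports the skew-orthogonality of the $q_k$, which is verified case by case in \cite{AEP22}, and then changes basis. Here both steps come from grouping the terms of one sum in pairs, see \eqref{pairs}.
\item It extracts \eqref{main holomorphic} from \eqref{main symplectic} by telescoping a double sum. Here \eqref{main holomorphic} is read off from the action \eqref{rank one} of $\Pi$ on the $p_k$, with no use of \eqref{main symplectic} or of the coefficients $B$.
\end{itemize}
The two proofs share the final expansion of the bilinear forms in the coefficients $A$ and $B$.
\end{rem}

\subsection*{Plan of the paper}
Section~\ref{Sec_prelim} brings the skew product into normal form. Section~\ref{Sec_proofs} contains the proofs of Proposition~\ref{Prop_mean} and Theorem~\ref{Thm_main}.

\section{Preliminaries}\label{Sec_prelim}

Assume \eqref{recurrence}. Inserting it into \eqref{forms} shows that the skew product is tridiagonal:
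\begin{equation}\label{tridiagonal}
\langle p_{k+1},p_k\rangle_s=-\langle p_k,p_{k+1}\rangle_s=\rho_k,\qquad \langle p_j,p_k\rangle_s=0\quad\text{if }|j-k|\ne1 .
\end{equation}

\begin{lem}\label{Lem_skew}
We have $r_k\neq0$ for all $k$. Let $\hat f_j$ denote the coordinates of $f\in\CC[z]$ in the monic basis
\[
q_{2k+1}:=p_{2k+1},\qquad q_{2k}:=\sum_{j=0}^k\mu_{k,j}\,p_{2j}.
\]
Then $z^uq_k$ has coordinates $(B^u)^j_k$, and
\begin{equation}\label{normal form}
\langle f,g\rangle_s=\sum_{n\ge0}r_n\big(\hat f_{2n+1}\,\hat g_{2n}-\hat f_{2n}\,\hat g_{2n+1}\big).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $r_k=0$. By \eqref{tridiagonal}, the $k+1$ polynomials $p_0,p_2,\dots,p_{2k}$ then pair to zero with every $p_j$ other than the $k$ polynomials $p_1,p_3,\dots,p_{2k-1}$. So some non-zero real combination $f$ of them is skew-orthogonal to all of $\CC[z]$. This contradicts
\[
\langle zf,f\rangle_s-\langle f,zf\rangle_s=2\int_\CC|z-\bar z|^2|f(z)|^2\,\omega(z)\,dA(z)>0 .
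\]

Now write $f=\sum_k f_k\,p_k$. Then
\[
\hat f_{2n+1}=f_{2n+1},\qquad \hat f_{2n}=f_{2n}-\lambda_nf_{2n+2}.
\]
Indeed, these linear relations hold for each $f=q_k$, because $\mu_{k,k}=1$ and $\mu_{k,n}=\lambda_n\mu_{k,n+1}$ for $n<k$. For $f=z^uq_k$, their right-hand sides are exactly those of \eqref{def B}. Finally, we use \eqref{tridiagonal} and combine the terms $k=2n$ and $k=2n+1$:
\begin{equation}\label{pairs}
\begin{split}
\langle f,g\rangle_s&=\sum_{k\ge0}\rho_k\,(f_{k+1}g_k-f_kg_{k+1})\\
&=\sum_{n\ge0}r_n\Big(f_{2n+1}(g_{2n}-\lambda_ng_{2n+2})-(f_{2n}-\lambda_nf_{2n+2})\,g_{2n+1}\Big).
\end{split}
\end{equation}
This is \eqref{normal form}.
\end{proof}

\section{Proofs}\label{Sec_proofs}

\subsection{Proof of Proposition~\ref{Prop_mean}}

Lagrange's formula reads
\[
LF=\sum_{\zeta\in X}F(\zeta)\,\ell_\zeta,\qquad \ell_\zeta(x):=\frac{Q_\zeta(x)}{Q_\zeta(\zeta)},\qquad Q_\zeta(x):=\prod_{\eta\in X\setminus\{\zeta\}}(x-\eta).
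\]
Both measures are invariant under permutations of the $z_j$, and \eqref{symplectic} is also invariant under each map $z_j\mapsto\bar z_j$. Hence the $d$ terms of this sum have the same law, and it is enough to average the term $\zeta=z_1$.

In both \eqref{complex} and \eqref{symplectic}, the factors that involve $z_1$ multiply to $|Q_{z_1}(z_1)|^2\omega(z_1)$, and this cancels the denominator of $\ell_{z_1}$. Explicitly, let $\chi$ be the monic polynomial whose zeros are the nodes contributed by $z_2,\dots,z_N$. It does not depend on $z_1$, and its degree is $d-1$ in the complex case and $d-2$ in the symplectic case. For $x\in\CC$,
\begin{equation}\label{cancel}
\ell_{z_1}(x)\,|Q_{z_1}(z_1)|^2=Q_{z_1}(x)\,\overline{Q_{z_1}(z_1)}=
\begin{cases}
\chi(x)\,\overline{\chi(z_1)} & \text{(complex)},\\[2pt]
\chi(x)\,\overline{\chi(z_1)}\,(x-\bar z_1)\,(\bar z_1-z_1) & \text{(symplectic)}.
\end{cases}
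\end{equation}
Thus $\EE[F(z_1)\ell_{z_1}(x)]$ is the integral of a polynomial against $\prod_j\omega(z_j)\,dA(z_j)$, so $\Pi F$ is well defined.

For fixed $x,z_2,\dots,z_N$, the right-hand side of \eqref{cancel} has the form $g(\bar z_1)$, respectively $2g(\bar z_1)(\bar z_1-z_1)$, with $g\in\cP_d$. Its integral against $F(z_1)\,\omega(z_1)\,dA(z_1)$ is therefore $(F,g)$. Hence $\Pi F=0$ if $F\perp\cP_d$. Since $Lf=f$ for $f\in\cP_d$, this proves (i).

For (ii), note that $L(\phi\,\ell_\zeta)=\phi(\zeta)\,\ell_\zeta$. The $\ell_\zeta$ form a basis of $\cP_d$, so
\[
\sum_{\zeta\in X}\phi(\zeta)=\Tr_{\cP_d}\big(f\mapsto L(\phi f)\big).
\]
Take expectations. The trace is linear and each of the $d$ nodes has the law of $z_1$, so we obtain \eqref{trace}. \qed

\subsection{Proof of Theorem~\ref{Thm_main}}

Every quantity in the theorem depends on $\omega$ only through its moments. As these are real, they are unchanged when $\omega(z)$ is replaced by $\frac12(\omega(z)+\omega(\bar z))$. We may therefore apply Proposition~\ref{Prop_mean}.

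Let $(e_k)$ and $(e_k^*)$ be bases of $\cP_d$ with $(e_j,e_k^*)=\delta_{j,k}$. Then $F-\sum_k(F,e_k^*)\,e_k\perp\cP_d$, so Proposition~\ref{Prop_mean}\,(i) gives $\Pi F=\sum_k(F,e_k^*)\,e_k$. Both forms in \eqref{forms} satisfy $(\bar zF,g)=(F,zg)$. Hence \eqref{trace} with $\phi=z^u\bar z^v$ becomes
\begin{equation}\label{dual}
M_{u,v,N}=\frac Nd\sum_{k=0}^{d-1}(z^ue_k,\,z^ve_k^*).
\end{equation}

\smallskip
\noindent\emph{Complex moments.} Take $e_k=p_k$ and $e_k^*=p_k/h_k$. By \eqref{def A},
\[
\langle z^up_k,z^vp_k\rangle=\sum_jh_j(A^u)^j_k(A^v)^j_k,
\]
where only $|j-k|\le\min(u,v)$ contributes. Together with $(A^0)^j_k=\delta_{j,k}$, this gives both formulas in \eqref{main complex}.

\smallskip
\noindent\emph{Symplectic moments.} By \eqref{normal form}, we can take $e_k=q_k$, with $e_{2k+1}^*=q_{2k}/r_k$ and $e_{2k}^*=-q_{2k+1}/r_k$. Then \eqref{dual} reads
\[
M^{\HH}_{u,v,N}=\frac12\sum_{k=0}^{N-1}\frac1{r_k}\Big(\langle z^uq_{2k+1},z^vq_{2k}\rangle_s-\langle z^uq_{2k},z^vq_{2k+1}\rangle_s\Big).
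\]
By Lemma~\ref{Lem_skew}, the first skew product yields the first and third sums of \eqref{def m}, and the second yields the other two, with $n$ unrestricted. Since $(A^u)^j_k=0$ for $|j-k|>u$, we have $(B^u)^{2n+1}_{2k+1}=0$ unless $2|n-k|\le u$, and $(B^u)^{2n}_{2k+1}=0$ unless $2|n-k|\le u+1$. The same holds with $v$ in place of $u$. These are the ranges in \eqref{def m}, so \eqref{main symplectic} follows.

\smallskip
\noindent\emph{Holomorphic symplectic moments.} We have $p_m\perp\cP_{2N}$ for $m>2N$ by \eqref{tridiagonal}, and $q_{2N}\perp\cP_{2N}$ by \eqref{normal form}. Proposition~\ref{Prop_mean}\,(i) therefore gives
\begin{equation}\label{rank one}
\Pi p_m=p_m\quad(m<2N),\qquad \Pi p_{2N}=-\sum_{j=0}^{N-1}\mu_{N,j}\,p_{2j},\qquad \Pi p_m=0\quad(m>2N).
\end{equation}
So on $\CC[z]$, the map $\Pi$ is the orthogonal projection onto $\cP_{2N}$ plus an operator of rank one. Computing the trace \eqref{trace} for $\phi=z^u$ in the basis $p_0,\dots,p_{2N-1}$, we find
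\[
2M^{\HH}_{u,0,N}=\sum_{k=0}^{2N-1}(A^u)^k_k-\sum_{j=0}^{N-1}\mu_{N,j}(A^u)^{2N}_{2j}.
\]
By \eqref{main complex} the first sum is $M^{\CC}_{u,0,2N}$, which proves \eqref{main holomorphic}. \qed

\begin{ex}
For the symplectic Ginibre ensemble, $\omega(z)=e^{-|z|^2}$, we have $p_k=z^k$, $h_k=k!$ and $\mu_{N,j}=2^{N-j}N!/j!$. Let $1\le u\le N$. By \eqref{rank one}, the matrix of $f\mapsto\Pi(z^{2u}f)$ in the monomial basis has a single non-zero diagonal entry, namely $-\mu_{N,N-u}$. Hence $M^{\HH}_{2u,0,N}=-2^{u-1}N!/(N-u)!$, as in \cite[Section 2.3]{ABO25}.
\end{ex}

\end{document}
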